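\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Phase Transition of Total Variation Minimization\\ under Variable Density Fourier Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an image from a random subset of its Fourier coefficients by total variation (TV) minimization, when the number of samples and the gradient sparsity are both proportional to the number of pixels. Existing Fourier guarantees lose logarithmic factors and are void in this regime. We consider sign-symmetric stationary random images with a finite range of dependence, in any dimension, and a continuous sampling density $p$. We define a number $\Gamma(p)$ by a variational problem in which the sampling pattern is replaced by white noise. If $\Gamma(p)>0$ and an arbitrarily small ball of low frequencies is sampled, TV minimization recovers the image \emph{exactly} with probability tending to one. If $\Gamma(p)<0$, it fails with probability tending to one. The criterion is the Gaussian width condition imposed separately at every frequency. Its dual form shows how to adapt the density to the image model. In particular, a suitable Fourier sampling density never needs asymptotically more measurements than a Gaussian matrix does.
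\end{abstract}

\section{Introduction}
Compressed sensing recovers a structured signal from fewer linear measurements than unknowns. In its best known application, magnetic resonance imaging, the measurements are Fourier coefficients and the structure is a sparse gradient \cite{CRT,LDP}.

Let $x$ be a real signal on the periodic grid $G=\Z_n^d$, which has $N=n^d$ pixels. Let $(Dx)_k(i)=x(i+\mathbf e_k)-x(i)$ for $1\le k\le d$, and suppose that $Dx$ has $K$ nonzero entries. We observe the Fourier coefficients $\hat x(\omega)$ on a set $\Omega=-\Omega$ of $M$ frequencies and solve
\begin{equation}\label{eq:TV}
\min_{x'}\|Dx'\|_1\qquad\text{subject to}\quad \hat x'(\omega)=\hat x(\omega)\ \text{ for }\omega\in\Omega .
\end{equation}
In practice $M$ and $K$ are fixed fractions of $N$, and $\Omega$ is drawn with a density that varies with the frequency. One wants to know for which densities \eqref{eq:TV} returns $x$.

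For Gaussian measurements the corresponding question is well understood. Cai and Xu \cite{CX} used Gordon's escape through the mesh theorem \cite{Gordon} to prove recovery guarantees for TV minimization, including for $K$ proportional to $N$. They posed the extension to partial Fourier matrices as an open direction. For a given signal, the Gaussian phase transition lies at the statistical dimension of the descent cone \cite{ALMT}; see \cite{DJM,ZXCL} for the case of TV.

For Fourier measurements, Cand\`es, Romberg and Tao \cite{CRT} showed that $O(K\log N)$ uniformly random samples suffice. Stable recovery was obtained by Needell and Ward \cite{NW} for matrices with a restricted isometry property. For variable densities it was obtained by Krahmer and Ward \cite{KW}, Poon \cite{Poon}, and Adcock, Dexter and Xu \cite{ADX}. These Fourier results all require at least order $K\log N$ samples, which exceeds $N$ in our regime. Sharper information is available in two neighboring settings. For separable penalties, uniform Fourier sampling has been observed to behave like Gaussian sampling \cite{DT}, and universality theorems are known for message passing and regularized least squares \cite{DLS,DSL,WZF}. For variable densities, Millard, Hess, Mailh\'e and Tanner \cite{MHMT} observed numerically that the error of a suitable iteration behaves like colored Gaussian noise. We know of no earlier theorem that locates the transition of \eqref{eq:TV} for images or for variable densities.

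In this paper we locate it for stationary random images (Theorem \ref{thm:main}). Gordon's theorem says, roughly, that a vector in the null space of a Gaussian matrix has squared correlation $M/N$ with a Gaussian vector. We show that the relevant vectors in the null space of a Fourier pattern have squared correlation $p(\omega)$ with white noise \emph{at every frequency $\omega$}, and that this is the only restriction on them. Failure is therefore governed by the existence of a descent direction with this property. The theorem leaves open only the critical case $\Gamma(p)=0$, which we examine in Section \ref{sec:density}.

The proof uses several known ideas. The reduction of graphs with even degrees follows Wang, Zhong and Fan \cite{WZF}; see also \cite{DLS}. Divergence-free iterations and the conditioning of Haar matrices come from \cite{Bolthausen,MP,RSF}. The moment count in Section \ref{sec:waves} is a quantitative form of the freeness of random diagonal and circulant matrices \cite{TCSV}. The final step combines the golfing scheme of Gross \cite{Gross} with iterated truncation as in \cite{LV}. The new elements are the criterion itself, its derivation by duality in a limiting Hilbert space, and the passage to exact recovery without a logarithmic loss.

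Section \ref{sec:main} gives the model and the main theorem. Section \ref{sec:gauss} replaces the sampling pattern by Gaussian fields. Failure is proved in Section \ref{sec:lower} and exact recovery in Section \ref{sec:upper}. Section \ref{sec:density} treats the choice of the density, and Section \ref{sec:conc} concludes.

\section{Random Signals with Sparse Gradients}\label{sec:main}
Frequencies lie in $(2\pi/n)\Z_n^d\subset\mathbb T^d$, and $e_\omega(j)=N^{-1/2}e^{\mathrm i\omega\cdot j}$. Integrals over $\mathbb T^d$ use the uniform probability measure. We identify a function of $\omega$ with the convolution that it defines. ``With high probability'' means with probability tending to one as $n\to\infty$.

\subsection{The Null Space Condition for a Given Signal}
Put $s=\operatorname{sign}(Dx)$ and $\Pi=1-|s|$, and write $\Pi$ also for multiplication by this indicator. Let $\V$ be the space of real vectors with spectrum in $\Omega$. The directional derivative of the TV seminorm at $x$ is
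\[
J_N(z)=\ip{s}{Dz}+\|\Pi Dz\|_1 .
\]
By convexity, $x$ is the unique solution of \eqref{eq:TV} if $J_N(z)>0$ for all nonzero $z\perp\V$. It is not a solution if $J_N(z)<0$ for some $z\perp\V$. So only the sign pattern $s$ matters.

We model $s$ as follows. Let $X_i=(\varepsilon_i,\varepsilon_i',U_i)$ be independent over the sites $i$, where $\varepsilon_i,\varepsilon_i'$ are independent random signs and $U_i$ is an independent uniform variable on $[0,1]$. A \emph{local function} is a measurable function of finitely many $X_i$. By translation it generates a field on $\Z^d$, and on $G$ for large $n$. It is \emph{odd} or \emph{even} according to its behavior when all signs are flipped.

\medskip\noindent\textbf{Assumption.} The field $s$ is generated by an odd local function that does not involve $\varepsilon'$, and $\pi_k=\mathbb P(s_k(0)=0)>0$ for every $k$.
\medskip

The signs $\varepsilon'$ serve only as a test signal in one proof. A standard example is the dead leaves model of natural images \cite{LMH} with bounded leaves. Each site emits, with some probability, a random shape with a random depth and a symmetric random gray level. A pixel shows the top shape that covers it, and is zero if there is none.

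\subsection{Recovery Thresholds via Coherence with White Noise}
For jointly stationary fields $f,h$ on $\Z^d$ with absolutely continuous spectra, define $C_{fh}$ by $\E f(j)h(0)=\int e^{\mathrm ij\cdot\omega}C_{fh}$, and put $S_f=C_{ff}$. The norms $\|f\|_{L^q}$ are those of $f(0)$, with sums over components for vector fields. Let
\[
J(z)=\E\big[s(0)\cdot Dz(0)\big]+\|\Pi Dz\|_{L^1},\qquad\text{so that}\quad |J(z)-J(z')|\le\sqrt d\,\|Dz-Dz'\|_{L^2}.
\]
A field $z$ is \emph{$p$-coherent} if it has a spectral density and is jointly stationary with $s$ and with a white noise $g$ (i.i.d.\ $\mathcal N(0,1)$, independent of $s$) such that
\[
|C_{zg}(\omega)|^2\ge p(\omega)S_z(\omega)\qquad\text{for almost every }\omega .
\]
Define
\begin{equation}\label{eq:Gamma}
\Gamma(p)=\inf\big\{J(z):\ z\text{ is $p$-coherent},\ \|Dz\|_{L^2}=1\big\}.
\end{equation}
This is a nondecreasing function of $p$.

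A \emph{density} is a continuous even function $p:\mathbb T^d\to(0,1]$. Let $\Omega(p,r)$ contain every frequency with $|\omega|\le r$, and each other pair $\pm\omega$ with probability $p(\omega)$, independently of the other pairs and of $X$. Then $M/N$ converges in probability to $\int p+O(r^d)$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $s$ satisfy the Assumption, let $p$ be a density, and let $\Omega=\Omega(p,r)$.
\begin{enumerate}
\item[(a)] If $\Gamma(p)>0$, then for every $r>0$, with high probability, every $x$ with $\operatorname{sign}(Dx)=s$ is the unique solution of \eqref{eq:TV}.
\item[(b)] If $\Gamma(p)<0$ and $p<1$, then for all sufficiently small $r\ge0$, with high probability, no $x$ with $\operatorname{sign}(Dx)=s$ is a solution of \eqref{eq:TV}.
\end{enumerate}
\end{theorem}

A \emph{certificate} is a field $u$, jointly stationary with $s$, with $u_k=s_k$ where $s_k\ne0$ and $|u_k|\le1$ elsewhere. We record two elementary facts.

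\begin{lemma}\label{lem:angle}
(a) $|\Gamma(p)-\Gamma(q)|\le\sqrt d\,\|\arccos\sqrt p-\arccos\sqrt q\|_\infty$.

(b) Let $0\le q\le p\le 1$. If $u$ is a certificate, $v=D^Tu$ is $(1-q)$-coherent and $z$ is $p$-coherent, then
\[
J(z)\ge\int(p-q)\sqrt{S_vS_z}.
\]
\end{lemma}
\begin{proof}
Filtering $g$ by a multiplier of modulus one gives another white noise. So we may take $C_{zg}\ge0$ and write $z=C_{zg}\,g+e$, with $e$ uncorrelated with $g$. Define $\theta(\omega)\in[0,\pi/2]$ by $C_{zg}=\sqrt{S_z}\cos\theta$. Then $S_e=S_z\sin^2\theta$.

(a) Let $z$ be $q$-coherent. Wherever $\theta>\theta':=\arccos\sqrt p$, filter the two parts of $z$ so that the angle becomes $\theta'$ and $S_z$ is unchanged. The new field $z'$ is $p$-coherent and has $\|Dz'\|_{L^2}=\|Dz\|_{L^2}$. Also $S_{z-z'}\le(\theta-\theta')_+^2S_z$. This gives one inequality, and the other follows by symmetry.

(b) Normalize $v$ in the same way. Realize $u$ and $z$ with the same $(s,g)$, conditionally independent given $(s,g)$. Cauchy--Schwarz applied to the parts uncorrelated with $g$ gives
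\[
\operatorname{Re}C_{vz}\ge\Big(\sqrt{p(1-q)}-\sqrt{q(1-p)}\Big)\sqrt{S_vS_z}\ge(p-q)\sqrt{S_vS_z}.
\]
Finally, $J(z)\ge\E[u(0)\cdot Dz(0)]=\int\operatorname{Re}C_{vz}$.
\end{proof}

\section{Replacing the Sampling Pattern by Gaussian Fields}\label{sec:gauss}
In this section $p$ is an even trigonometric polynomial with values in $(0,1)$. Let $\xi_\omega=\xi_{-\omega}$ be Bernoulli variables with mean $p(\omega)$, independent over pairs. Let $P$ be the projection with multiplier $\xi$, and put $Q=P-p$. Then
\begin{equation}\label{eq:Q}
Q^2=\sigma+\chi Q,\qquad \sigma=p(1-p),\quad \chi=1-2p .
\end{equation}

\subsection{Comparison with a Haar Model}
We compare this \emph{Fourier model} with a \emph{Haar model}. In the Haar model $n$ is large but fixed, and there are $m\to\infty$ independent copies of $X$ on $G$. Translations and local functions act within each copy. On the $m$ Fourier coefficients at frequency $\omega$, the operator $P$ acts as a Haar distributed projection $P_\omega$ of $\mathbb C^m$ of rank $\lfloor p(\omega)m\rfloor$. These projections are independent apart from $P_{-\omega}=\overline{P_\omega}$, and are real when $\omega=-\omega$.

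Set $m=1$ in the Fourier model. In both models $Q=P-p$ is real symmetric, is independent of $X$, commutes with translations and satisfies \eqref{eq:Q}. Each of its entries has $L^q$ norm at most $C_q(Nm)^{-1/2}$. In the Haar model $C_q$ may depend on $n$.

A \emph{polynomial field} is built from bounded odd or even local functions by translations, products, linear combinations of fields of equal parity, and applications of $Q$ to odd fields.

\begin{lemma}\label{lem:univ}
The average over all sites of an even polynomial field converges in $L^2$ to a constant. The constant is the same in the two models, provided $n$ is large enough in the Haar model.
\end{lemma}
\begin{proof}
The average is a finite linear combination of terms
\[
\frac1{Nm}\sum_{(i_v)}\ \prod_{v}\psi_v(i_v)\prod_{uv}(Q\tau_{uv})(i_u,i_v),
\]
one for each of finitely many trees. Here $i_v$ ranges over the sites and $\tau_{uv}$ is a fixed translation. The bounded local function $\psi_v$ has the parity of the degree of $v$.

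Expand $\E_X\prod_v\psi_v(i_v)$ into products of joint cumulants, indexed by the partitions of the vertices. The cumulant of a block vanishes unless its sites lie in one copy and within a bounded distance of each other. By sign symmetry it also vanishes unless the total degree of the block is even. Merge each block into one vertex. The expectation over $X$ becomes a linear combination, with coefficients that do not depend on the model, of sums
\begin{equation}\label{eq:graph}
\frac1{Nm}\sum_{(i_v)}\prod_{uv}(Q\tau_{uv})(i_u,i_v)
\end{equation}
over connected multigraphs with even degrees. The summation is unrestricted.

We show by induction on the number of edges that \eqref{eq:graph} converges in every $L^q$ to a constant independent of the model. Without edges it equals one.

Suppose some vertex has degree two and no loop. Sum over its site and use \eqref{eq:Q}. Its two edges are replaced by a fixed finite combination of $Q$-edges and pure translations. A translation between different vertices is contracted. A translation that forms a loop contributes $1$ if it is the identity and $0$ otherwise. Each resulting graph is connected, has even degrees and has fewer edges.

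If there is no such vertex, there are two cases. A single vertex with one loop gives $O((Nm)^{-1/2})$. Otherwise all degrees are at least four, so $V$ vertices carry at least $2V$ edges. H\"older's inequality then bounds \eqref{eq:graph} in $L^q$ by $C(Nm)^{V-1}(Nm)^{-V}$, which tends to zero.

For the variance over $X$, apply the same expansion to two copies of the tree. Only partitions that join the copies contribute. They give sums of the form \eqref{eq:graph} with an extra factor $1/(Nm)$.
\end{proof}

\subsection{The Gaussian Limit}
Fix a countable family $\Psi$ of bounded local functions, each odd or even. We take it closed under products and translations, with span dense in $L^2(X)$, and containing the coordinates of $s$, $\Pi$ and $\varepsilon'$. Introduce odd variables $Y^t(j)$ for $t\ge1$ and $j\in\Z^d$. List all odd monomials in the members of $\Psi$ and these variables as $f^1,f^2,\dots$, in such a way that $f^t$ involves only $Y^1,\dots,Y^{t-1}$. Define recursively
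\[
F^t=f^t-\sum_{l<t}\sum_j\E\Big[\frac{\partial f^t}{\partial Y^l(j)}\Big]Y^l(j).
\]
Here the $Y^t$ are taken to be centered, jointly stationary Gaussian fields, independent of $X$, with
\[
C_{Y^tY^l}=\sigma\, C_{F^tF^l}\qquad(l\le t).
\]
All these covariances have finite range. By Gaussian integration by parts, every $F^t$ is uncorrelated with every $Y^l(j)$.

On $G$, define recursively $y^t=QF^t(X,y^1,\dots,y^{t-1})$. For a polynomial $f$ in the members of $\Psi$ and the $Y^t(j)$, let $f_N$ be the field on $G$ obtained by substituting $y$ for $Y$.

\begin{proposition}\label{prop:SE}
Let $f_1,\dots,f_k$ be such polynomials. Let $\phi$ be continuous with polynomial growth, and suppose that $\phi(f_1,\dots,f_k)$ is even. In the Fourier model, in probability,
\[
\frac1N\sum_{i\in G}\phi\big(f_{1,N}(i),\dots,f_{k,N}(i)\big)\longrightarrow\E\,\phi(f_1,\dots,f_k).
\]
\end{proposition}
\begin{proof}
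Finitely many members of $\Psi$ and finitely many $Y^t(j)$ are involved. Their joint law is the product of a compactly supported law and a Gaussian law, so it is determined by its moments. The odd moments of the symmetrized empirical law vanish. Hence it suffices to treat even polynomials. By Lemma \ref{lem:univ} we may do so in the Haar model. For large $n$, the fields $Y^t$ and $F^t$ can be defined on $G$ with the same local laws as on $\Z^d$.

We construct, together with $P$, $m$ independent copies of $(X,Y)$ such that
\begin{equation}\label{eq:couple}
QF^t=Y^t+o(\sqrt m)
\end{equation}
in Euclidean norm and in probability. Fix one frequency $\omega$ from each pair. Hats denote the vectors in $\mathbb C^m$ of Fourier coefficients at $\omega$.

Gram--Schmidt orthogonalization, for the covariance of one copy, gives $\hat F^t=\sum_{l\le t}b_{tl}\Phi^l$ with deterministic coefficients. Each $\Phi^l$ is either zero, and then omitted, or has i.i.d.\ entries of variance one that are uncorrelated with those of the other $\Phi$'s. We set $\hat Y^t=\sqrt\sigma\sum_{l\le t}b_{tl}\zeta^l$, where the $\zeta^l$ are independent standard Gaussian vectors, complex unless $\omega=-\omega$. This gives $Y$ the prescribed law. It remains to choose the $\zeta^l$ so that $Q\Phi^l=\sqrt\sigma\,\zeta^l+o(\sqrt m)$.

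Suppose this has been done for $l<t$, and that $P_\omega$ has been revealed only on the span $W$ of the vectors $\Phi^l$ and $Q\Phi^l$ with $l<t$. By \eqref{eq:Q}, $W$ is invariant under $P_\omega$. Conditionally, $P_\omega$ is a Haar projection on $W^\perp$ of rank $p(\omega)m+O(1)$.

The $F$'s are uncorrelated with the $Y$'s. So by the law of large numbers, $\Phi^t$ and the vectors spanning $W$ are asymptotically orthogonal, with norms of order $\sqrt m$. Thus $\Phi^t$ is within $o(\sqrt m)$ of $W^\perp$.

A Haar projection maps a fixed vector $\Phi$ to $\beta\Phi+\sqrt{\beta(1-\beta)}\,\|\Phi\|_2\,\nu$. Here $\nu$ is a uniform unit vector orthogonal to $\Phi$, and in our case $\beta\to p(\omega)$. Since the codimension is bounded, we can couple $\sqrt m\,\nu=\zeta^t+o(\sqrt m)$ with $\zeta^t$ independent of the past. This proves \eqref{eq:couple}.

All empirical moments of $y^t$ are bounded in probability by Lemma \ref{lem:univ}, and $\|Q\|\le1$. Induction on $t$ and H\"older's inequality now show that $y^t-Y^t\to0$ in every normalized $\ell^q$ norm. The law of large numbers over the copies finishes the proof.
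\end{proof}

\subsection{The Limiting Projection}
Let $H$ be the Hilbert space of odd square integrable functions of $(X,Y)$. We identify each element with the stationary field that it generates. The space $\mathcal A$ of odd polynomials is dense in $H$. In particular, every element of $H$ has a spectral density. Let $H_1$ and $H_0$ be the closed spans of the translates of the $Y^t$ and of the $F^t$, respectively. Then $H=H_0\oplus H_1$.

Define $Q$ on $\mathcal A$, commuting with translations, by
\[
QF^t=Y^t,\qquad QY^t=\sigma F^t+\chi Y^t .
\]
The same identities hold exactly on $G$, so $(Qf)_N=Qf_N$. Inner products converge by Proposition \ref{prop:SE}. Hence $Q$ is well defined, and $P=p+Q$ extends to an orthogonal projection of $H$. This projection commutes with translations and preserves $\mathcal A$.

\begin{proposition}\label{prop:coh}
In $H$, every $z\in\ker P$ is $p$-coherent and every $v\in\operatorname{ran}P$ is $(1-p)$-coherent.
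\end{proposition}
\begin{proof}
Write $z=z_0+z_1$ along $H_0\oplus H_1$. Since $Qz_0\in H_1$, we have $S_{(I-P)z_0}=C_{(I-P)z_0,z_0}=(1-p)S_{z_0}$. Therefore, almost everywhere,
\[
S_{z_0}=C_{z_0z}=C_{(I-P)z_0,z}\le\sqrt{(1-p)S_{z_0}S_z}.
\]
It follows that $S_{z_1}\ge pS_z$. The field $z_1$ is Gaussian and independent of $X$. So $z_1=\sqrt{S_{z_1}}\,g$ for a white noise $g$ independent of $X$; on the frequencies where $S_{z_1}=0$ we complete $g$ with independent noise. Then $|C_{zg}|^2=S_{z_1}\ge pS_z$. For $v$, exchange $P$ with $I-P$ and $p$ with $1-p$.
\end{proof}

\section{Lower Bound on the Number of Measurements}\label{sec:lower}
For $0\le\eta<1$, let $\mathcal U_\eta$ be the set of $u\in H^d$ with $u_k=s_k$ where $s_k\ne0$ and $|u_k|\le1-\eta$ elsewhere.

\begin{lemma}\label{lem:HB}
If $J(z)\ge\eta\|\Pi Dz\|_{L^1}$ for all $z\in\ker P$, then $D^Tu\in\operatorname{ran}P$ for some $u\in\mathcal U_\eta$.
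\end{lemma}
\begin{proof}
The set $(I-P)D^T\mathcal U_\eta$ is convex and weakly compact. If it does not contain zero, some $z\in\ker P$ satisfies $\sup_{u\in\mathcal U_\eta}\ip{u}{Dz}<0$. This supremum equals $J(z)-\eta\|\Pi Dz\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Failure is inherited by subsets of $\Omega$. By Lemma \ref{lem:angle}(a), we may therefore replace $p$ by a slightly larger trigonometric polynomial, still with $p<1$ and $\Gamma(p)<0$.

Suppose that $J\ge0$ on $\ker P$. Lemma \ref{lem:HB} and Proposition \ref{prop:coh} then give a certificate whose divergence is $(1-p)$-coherent. Lemma \ref{lem:angle}(b) gives $\Gamma(p)\ge0$, a contradiction. So $J(z)<0$ for some $z\in\ker P$. Since $I-P$ preserves the dense space $\mathcal A$, we may take $z=(I-P)f$ with $f\in\mathcal A$.

On $G$ we have $Pz_N=0$, and $J_N(z_N)/N\to J(z)<0$ in probability. Let $z_N'$ be $z_N$ with the frequencies $|\omega|\le r$ removed, so that $z_N'\perp\V$. Let $b$ be a nonnegative even trigonometric polynomial that is at least one on this ball. Then
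\[
\|z_N-z_N'\|_2^2/N\le\ip{z_N}{bz_N}/N\to\int bS_z .
\]
The limit can be made arbitrarily small when $r$ is small. Hence $J_N(z_N')<0$ with high probability.
\end{proof}

\section{Exact Recovery above the Threshold}\label{sec:upper}
Assume that $\Gamma(p)>0$ and $r>0$. By Lemma \ref{lem:angle}(a), there are $\delta>0$ and an even trigonometric polynomial $p'$ with $0<p'\le p-\delta$ and $\gamma:=\Gamma(p')>0$. In this section $\xi$, $P$, $Q$ and $H$ refer to $p'$. We first find an approximate certificate using these samples. We then spend the remaining fraction $\delta$ to make it exact. Constants may depend on $s$, $p'$, $r$ and $\delta$.

\subsection{An Approximate Certificate}
By Proposition \ref{prop:coh}, every $z\in\ker P$ satisfies $J(z)\ge\gamma\|Dz\|_{L^2}$. Lemma \ref{lem:HB} therefore applies with $\eta=\min(\gamma/\sqrt d,1/2)$ and gives $u\in\mathcal U_\eta$ with $(I-P)D^Tu=0$.

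Approximate $u$ by an element of $\mathcal A^d$, realize this element on $G$, and project it entrywise onto the constraints. By Proposition \ref{prop:SE}, for every $\epsilon>0$ we obtain, with high probability, a vector $u_N$ depending only on $(X,\xi)$ such that
\begin{equation}\label{eq:approx}
u_N=s\text{ where }s\ne0,\qquad\|\Pi u_N\|_\infty\le1-\eta,\qquad\|(I-P)D^Tu_N\|_2^2\le\epsilon^2N .
\end{equation}

We also obtain a spectral gap. Adding the inequalities for $z$ and $-z$ gives $\gamma\|Dz\|_{L^2}\le\|\Pi Dz\|_{L^1}$ on $\ker P$. Hence
\[
\|Dz\|_{L^2}\le C\big(\|Pz\|_{L^2}+\|\Pi Dz\|_{L^2}\big)\qquad\text{on all of }H .
\]
Let $\ell$ be a smooth even multiplier supported in $\{|\omega|\le r\}$, with $0\le\ell\le1$ and $\ell(0)=1$. The symbol of $D^TD+\ell$ is bounded below by a positive constant. Define, both on $H$ and on $G$,
\[
\LL=P+\ell+D^T\Pi D,\qquad R=I-\frac{\LL}{4d+2}.
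\]
On $G$ we have $0\le R\le I$. On $H$, the operator $\LL$ is bounded below by a positive constant, so
\begin{equation}\label{eq:gap}
\|R\|_{H\to H}^2\le\theta\qquad\text{for some }\theta<1 .
\end{equation}

\subsection{Uniform Bounds for Plane Waves}\label{sec:waves}
We do not transfer \eqref{eq:gap} to the operator norm on $G$. It will be enough to control the action of $R$ on each $e_\omega$.

\begin{lemma}\label{lem:waves}
With high probability, for all frequencies $\omega$ and all $0\le L\le(\log\log N)^2$,
\[
\|R^Le_\omega\|_2^2\le C\theta^L+N^{-1/4},\qquad \|R^Le_\omega\|_4^4\le e^{C(L+1)^2}/N .
\]
\end{lemma}
\begin{proof}
The case $L=0$ is trivial. The first two steps apply to $1\le L\le2(\log\log N)^2$.

\emph{Step 1: a normal form.} Consider operators $B=\sum_lb_l\tau_l\Pi_{(l)}$. Here $\tau_l$ is a translation, and $\Pi_{(l)}$ is multiplication by a product of at most $L$ translates of the indicators $\Pi_k$. Call $\sum_l|b_l|$ the weight of $B$. The mean $\E B$ is a convolution, and we call $B$ \emph{centered} if $\E B=0$.

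Expand $R^L$ into words $B_0QB_1\cdots QB_k$. Repeatedly split an uncentered factor as $(B-\E B)+\E B$. A convolution $b$ commutes with $Q$ and is absorbed into a neighboring factor. When it stands between two $Q$'s, use $QbQ=b\sigma+b\chi Q$. Each step centers a factor, removes an end factor, or lowers the number of $Q$'s while creating at most one uncentered factor. So every branch ends after $O(L)$ steps, and
\[
R^L=a_L+b_LQ+\sum W .
\]
Here $a_L$ and $b_L$ are convolutions. Each word $W$ alternates between $Q$ and centered operators and contains at least one of the latter. The total weight, multiplied along words and summed over them, is at most $C^L$.

Truncating the kernel of $\ell$ at distance $\sqrt n$ changes it by $O(1/N)$ in weight, and after truncation no word wraps around $G$. So, up to errors $C^L/N$, the functions $a_L$ and $b_L$ are the continuous symbols produced by the same reduction on $\Z^d$. From now on they denote these symbols. Put $\varphi_L(\omega,\xi)=a_L(\omega)+b_L(\omega)(\xi-p'(\omega))$.

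\emph{Step 2: entries.} Let $f$ be a plane wave $e_\nu$ or a coordinate vector $\delta_i$. We claim that for even $q$,
\begin{equation}\label{eq:entry}
\big\|\ip{f}{R^Le_\omega}-\varphi_L(\omega,\xi_\omega)\ip{f}{e_\omega}\big\|_{L^q}\le(CqL)^{CL}N^{-1/2}.
\end{equation}
Consider a word $W$ whose centered factors have weight one. In $\ip{f}{We_\omega}$, a factor $Q$ next to a plane wave is a scalar of modulus at most one. Expand the other $j\le L$ factors $Q$ in the Fourier basis. We get a sum over $\nu_1,\dots,\nu_j$ of $\prod_l(\xi_{\nu_l}-p'(\nu_l))$ times $j+1$ factors that depend only on $X$.

Such a factor is $\ip{\delta_i}{e_\nu}$, $\ip{\delta_i}{Be_\nu}$ or $\ip{e_\nu}{Be_{\nu'}}$, with $B$ centered. The first two have modulus at most $N^{-1/2}$. The third has mean zero and changes by at most $CL/N$ when one $X_i$ is changed. By McDiarmid's inequality, its $L^q$ norm is at most $CL\sqrt{q/N}$.

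In the $q$-th moment, the expectation over $\xi$ vanishes unless every pair $\pm\nu$ that occurs does so at least twice. This leaves at most $(2qL)^{qj}N^{qj/2}$ tuples. H\"older's inequality for the $q(j+1)$ remaining factors gives \eqref{eq:entry}. Note that $(CqL)^{CL}=N^{o(1)}$ for fixed $q$.

\emph{Step 3: the $\ell^2$ bound.} By \eqref{eq:entry} and a union bound, with high probability,
\[
\big|\,\|R^Le_\omega\|_2^2-\varphi_{2L}(\omega,\xi_\omega)\big|\le N^{-1/4}\qquad\text{for all }\omega\text{ and }L .
\]
With high probability, both values of $\xi$ occur in any fixed open set of frequencies. So $\varphi_{2L}(\omega,0)$ and $\varphi_{2L}(\omega,1)$ are nonnegative for every $\omega$.

Now fix $L$ and a real filter $b$ of finite range, and apply $R^L$ to $b\varepsilon'$. By Proposition \ref{prop:SE} and uniform approximation of $\ell$ by trigonometric polynomials,
\[
\|R^Lb\varepsilon'\|_{L^2}^2=\lim\frac1N\E\|R^Lb\varepsilon'\|_2^2=\lim\frac1N\sum_\omega|b(\omega)|^2\,\E\|R^Le_\omega\|_2^2=\int|b|^2a_{2L}.
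\]
The second equality holds because $R$ does not depend on $\varepsilon'$. By \eqref{eq:gap}, the left side is at most $\theta^L\int|b|^2$. Since $b$ is arbitrary and $a_{2L}$ is continuous and even, $a_{2L}\le\theta^L$. Finally,
\[
a_{2L}=p'\varphi_{2L}(\cdot,1)+(1-p')\varphi_{2L}(\cdot,0),
\]
and $p'$ is bounded away from $0$ and $1$. Hence $\varphi_{2L}\le C\theta^L$.

\emph{Step 4: the $\ell^4$ bound.} Put $y=R^Le_\omega$ and $Z=\|y\|_4^4$. Condition on $\xi_\omega$, which changes moment bounds by a constant factor only. By \eqref{eq:entry}, $\E Z\le(CL)^{CL}/N$.

Let $R'$, $y'$ and $Z'$ result from resampling one of the remaining variables $X_i$ or $\xi_\nu$. We use the inequality \cite[Theorem 2]{BBLM}, valid for any function of independent variables:
\[
\|(Z-\E Z)_+\|_{L^4}\le C\,\|\sqrt V\|_{L^4},\qquad V=\sum_{\text{variables}}(Z-Z')_+^2 .
\]
Let $\Lambda$ be the maximum of $\sqrt N\,|\ip{f}{\tilde R^je_\omega}|$. The maximum is over $j\le L$, over $\tilde R$ equal to $R$ or any $R'$, and over $f=\delta_i$ or $f=e_\nu$ with $\nu\ne\pm\omega$. There are at most $N^3$ terms, so \eqref{eq:entry} with $q=1000$ gives $\|\Lambda\|_{L^{16}}\le N^{1/100}$.

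By convexity and telescoping,
\[
Z-Z'\le4\operatorname{Re}\sum_{j<L}\ip{R^{L-1-j}(|y|^2y)}{(R-R')R'^{\,j}e_\omega}.
\]
The matrix $R-R'$ has bounded entries. They are supported on boundedly many coordinate vectors near $i$, or on $e_{\pm\nu}$. Sum the squares over the variables, using Parseval's identity and $\|R\|\le1$. This gives
\[
V\le CL^2\Lambda^2N^{-1}\|y\|_6^6\le CL^2\Lambda^8N^{-3}.
\]
Therefore $\|(Z-\E Z)_+\|_{L^4}\le CN^{-7/5}$, and $\mathbb P(Z>\E Z+1/N)\le CN^{-8/5}$. A union bound over $\omega$ and $L$ completes the proof.
\end{proof}

\subsection{Correcting the Certificate}
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $k_N=\lceil\log^2N\rceil$ and $\delta_k=\delta/(2k^2)$. For $k\le k_N$, draw independent batches of frequencies with constant densities $\delta_k$, and let $P_k$ be their projections. Since $p'+\sum_k\delta_k\le p$, we may couple them so that $\Omega$ contains every batch as well as the range of $P$. Write $\equiv$ for equality modulo $\V$. Condition on $(X,\xi)$ satisfying \eqref{eq:approx} and Lemma \ref{lem:waves}.

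Let $L_k=\lceil C_1\log(k+1)\rceil$, with $C_1$ a large constant, and define
\[
W_k=I-\frac{P_k}{\delta_k},\qquad T_k=\frac1{4d+2}\sum_{j<L_k}R^j,\qquad A_k=\Pi DT_kW_k,\qquad E_k=R^{L_k}W_k .
\]
We have $h\equiv W_kh$ and $I=\LL T_k+R^{L_k}$. The range of $P+\ell$ lies in $\V$. Hence
\begin{equation}\label{eq:step}
h\equiv D^TA_kh+E_kh\qquad\text{for every }h .
\end{equation}

For fixed $h$, we have $W_kh=\sum_\omega\zeta_\omega\ip{e_\omega}{h}e_\omega$. The $\zeta_\omega$ are centered and independent over pairs, with $\E\zeta_\omega^2\le\delta_k^{-1}$ and $\E\zeta_\omega^4\le2\delta_k^{-3}$. For large $C_1$ and $N$, Lemma \ref{lem:waves} gives
\begin{equation}\label{eq:l2}
\E\|E_kh\|_2^2\le\frac2{\delta_k}\big(C\theta^{L_k}+N^{-1/4}\big)\|h\|_2^2\le\frac{\|h\|_2^2}{100}.
\end{equation}
Take fourth moments in each coordinate and then use Minkowski's inequality. This gives
\begin{equation}\label{eq:l4}
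\E\|A_kh\|_4^4\le\frac C{\delta_k^3}\Big\|\sum_\omega|\ip{e_\omega}{h}|^2\,|DT_ke_\omega|^2\Big\|_2^2\le e^{C\log^2(k+1)}\,\frac{\|h\|_2^4}N .
\end{equation}

\emph{Reducing the residual.} Start from $h_1=(I-P)D^Tu_N\equiv D^Tu_N$. At step $k$, let $a_k$ be $A_kh_k$ clipped entrywise to $[-\eta/(8k^2),\eta/(8k^2)]$, and set
\[
h_{k+1}=E_kh_k+D^T(A_kh_k-a_k).
\]
By \eqref{eq:step}, $h_k\equiv D^Ta_k+h_{k+1}$. The part removed by clipping satisfies
\[
\|A_kh_k-a_k\|_2^2\le(8k^2/\eta)^2\|A_kh_k\|_4^4 .
\]
The $k$-th batch is independent of $h_k$. So \eqref{eq:l2} and \eqref{eq:l4} give, conditionally on the earlier batches,
\[
\E\|h_{k+1}\|_2^2\le\Big(\frac1{50}+e^{C\log^2(k+1)}\frac{\|h_k\|_2^2}N\Big)\|h_k\|_2^2 .
\]
Take $\epsilon\le1/2$ so small that $\epsilon\,2^{-k}e^{C\log^2(k+1)}\le1/50$ for every $k\ge1$. Let $\mathcal G_k$ be the event that $\|h_j\|_2^2\le\epsilon\,2^{-j}N$ for all $j\le k$. Then $\mathcal G_1$ holds, and by induction
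\[
\E\big[\|h_{k+1}\|_2^2\,1_{\mathcal G_k}\big]\le25^{-k}\epsilon^2N .
\]
By Markov's inequality, $\mathcal G_{k_N+1}$ has probability at least $1-\epsilon$. On this event,
\begin{equation}\label{eq:tiny}
D^Tu_N\equiv D^T\sum_ka_k+h_*,\qquad\Big\|\sum_ka_k\Big\|_\infty\le\frac\eta4,\qquad\|h_*\|_2^2\le2^{-k_N}N,
\end{equation}
where $h_*=h_{k_N+1}$.

\emph{Removing the residual.} Iterating \eqref{eq:step} without clipping gives $h\equiv D^TAh+Eh$, where
\[
E=E_{k_N}\cdots E_1,\qquad A=\sum_kA_kE_{k-1}\cdots E_1 .
\]
Apply \eqref{eq:l2} to the vectors of an orthonormal basis. In the Hilbert--Schmidt norm we obtain
\[
\E\|E\|_{HS}^2\le100^{-k_N}N,\qquad \E\|A\|_{HS}\le C\sum_kL_k\delta_k^{-1/2}10^{-k}\sqrt N\le C\sqrt N .
\]
So with high probability $\|E\|\le1/2$ and $\|A\|\le N$. In that case
\begin{equation}\label{eq:onto}
\text{every $h$ satisfies }h\equiv D^Ta\text{ with }a=\Pi a\text{ and }\|a\|_2\le2N\|h\|_2,
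\end{equation}
namely with $a=A(I-E)^{-1}h$. Apply this to $h_*$ and combine it with \eqref{eq:tiny}. We obtain $u^*$ with
\[
u^*=s\text{ where }s\ne0,\qquad\|\Pi u^*\|_\infty\le1-\eta/2,\qquad D^Tu^*\in\V .
\]

Let $z\perp\V$. Then
\[
J_N(z)=J_N(z)-\ip{u^*}{Dz}\ge\frac\eta2\|\Pi Dz\|_1 .
\]
If $\Pi Dz=0$, then \eqref{eq:onto} with $h=z$ gives $\|z\|_2^2=\ip{Dz}{a}=0$. Hence $J_N(z)>0$ for every nonzero $z\perp\V$. This holds with probability at least $1-\epsilon-o(1)$, and $\epsilon$ can be taken arbitrarily small.
\end{proof}

\section{Choosing the Sampling Density}\label{sec:density}
\subsection{The Dual Form of the Threshold}
\begin{proposition}\label{prop:dual}
Let $p$ be a density.
\begin{enumerate}
\item[(a)] Let $u$ be a certificate such that $v=D^Tu$ is $(1-q)$-coherent, where $q\ge0$. If $S_v>0$ and $p>q$ almost everywhere, then $\Gamma(p)>0$.
\item[(b)] If $\Gamma(p)\ge0$, $\delta>0$ and $p+\delta<1$, then some certificate has a $(1-p-\delta)$-coherent divergence.
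\end{enumerate}
\end{proposition}
\begin{proof}
For (b), choose an even trigonometric polynomial between $p$ and $p+\delta$. Then apply Proposition \ref{prop:coh} and Lemma \ref{lem:HB} with $\eta=0$.

For (a), suppose there is a sequence of $p$-coherent fields $z$ with $\|Dz\|_{L^2}=1$ and $\limsup J(z)\le0$. By Lemma \ref{lem:angle}(b), $\int(p-q)\sqrt{S_vS_z}\to0$. Let $S_{Dz}$ be the sum of the spectral densities of the components of $Dz$, so that $\int S_{Dz}=1$. The weight $(p-q)\sqrt{S_v}$ is positive almost everywhere. Applying Cauchy--Schwarz on the set where it is small gives
\[
\beta:=\int\sqrt{S_{Dz}}\to0 .
\]
The field $s$ has a bounded spectral density, so $|\E\, s\cdot Dz|\le C\beta$. It follows that $\|\Pi Dz\|_{L^1}\to0$.

Let $h=D(C_{zg}\,g)$. This is a Gaussian field independent of $s$, with $\min p\le\|h\|_{L^2}^2\le1$. The fields $(\Pi_k-\pi_k)h_k$ have bounded covariances of a fixed finite range, and hence uniformly bounded spectral densities. Therefore
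\[
\E[\Pi Dz\cdot h]\ge\sum_k\pi_k\E h_k^2-C\beta\ge(\min_k\pi_k)(\min p)-C\beta .
\]
On the other hand, for every $t>0$,
\[
\E[\Pi Dz\cdot h]\le t\|\Pi Dz\|_{L^1}+\Big(\sum_k\E\, h_k^2\,1_{|h_k|>t}\Big)^{1/2}.
\]
The last term tends to zero uniformly as $t\to\infty$. This is a contradiction.
\end{proof}

The proposition describes the critical case. Suppose that $\Gamma(p)=0$ and that the certificate in (b) has $S_v>0$ almost everywhere. Then (a) gives $\Gamma(p+2\delta)>0$, as long as $p+2\delta\le1$. So $\Gamma$ can remain zero on an interval of densities only through certificates whose spectrum vanishes on a set of positive measure.

\subsection{Comparison with Gaussian Measurements}
For a real filter $w$ with a bounded symbol, define
\[
\Delta(w)=\inf_u\|g-wD^Tu\|_{L^2}^2 .
\]
The infimum is over certificates that are translation-equivariant functions of $(s,g)$. Let $\Delta_{\mathrm G}=\inf_{\lambda\ge0}\Delta(\lambda)$ be the infimum over constant filters. We have $\Delta_{\mathrm G}<1$. To see this, take $u=s+\Pi\operatorname{clip}(Dg)$, where $\operatorname{clip}$ is the projection onto $[-1,1]$, and take $\lambda$ small.

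\begin{corollary}\label{cor:gauss}
(a) If $\Delta(w)<1$ and $\epsilon>0$, there is a density $p$ with $\int p\le\Delta(w)+\epsilon$ and $\Gamma(p)>0$. In particular, $(\Delta_{\mathrm G}+\epsilon)N$ Fourier samples give exact recovery with high probability.

(b) Suppose that $x$ is generated by a nonconstant bounded local function. Then TV minimization with at most $(\Delta_{\mathrm G}-\epsilon)N$ i.i.d.\ Gaussian measurements fails with high probability.
\end{corollary}
\begin{proof}
(a) Take a nearly optimal $u$ and replace it by its conditional expectation given $(s,g)$ in a large finite window. It remains a nearly optimal certificate. For $v=D^Tu$, both $S_v$ and $C_{vg}$ are now trigonometric polynomials. Moreover $C_{vg}\not\equiv0$, since $\Delta(w)<1$. Put
\begin{equation}\label{eq:recipe}
q=1-|C_{vg}|^2/S_v .
\end{equation}
Outside a closed null set, $S_v>0$ and $q$ is continuous and less than one. Completing the square gives $q\le S_{g-wv}$. So there is a density $p$ with $p>q$ almost everywhere and $\int p\le\Delta(w)+\epsilon$. Now apply Proposition \ref{prop:dual}(a) and Theorem \ref{thm:main}(a) with small $r$.

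(b) By \cite[Theorem II]{ALMT}, failure has high probability if $M$ is below the statistical dimension of the descent cone by a positive multiple of $N$. This dimension is $\E_g\inf_{\lambda\ge0,u}\|g-\lambda D^Tu\|_2^2$, where $u$ ranges over the subdifferential of $\|\cdot\|_1$ at $Dx$. We show that the infimum is at least $(\Delta_{\mathrm G}-\epsilon/2)N$ with high probability.

We have $\ip{D^Tu}{x}=\|Dx\|_1\ge cN$ with high probability, and $\|x\|_2\le C\sqrt N$. So only bounded $\lambda$ matter. By Lipschitz continuity it suffices to consider a finite grid of values of $\lambda$.

For each of them, let $z=g-\lambda D^Tu$ be the optimal residual in the definition of $\Delta(\lambda)$. Optimality gives
\[
2\E[zg]-\E z^2-2\lambda J(z)=\Delta(\lambda).
\]
Approximate $z$ by a bounded function of finitely many values of $(s,g)$, and realize this function on $G$. For every $u$,
\[
\|g-\lambda D^Tu\|_2^2\ge2\ip{z}{g}-\|z\|_2^2-2\lambda J_N(z).
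\]
The law of large numbers finishes the proof.
\end{proof}

Formula \eqref{eq:recipe} is a rule for designing the density. Compute a certificate that follows the noise $g$ as closely as possible. Then sample each frequency with a probability slightly above the fraction of the certificate's power at that frequency that $g$ does not explain.

\subsection{One-dimensional Signals with Independent Jumps}
In one case $\Gamma$ can be read off explicitly. Let $d=1$, and let the $s(i)$ be independent and symmetric with $\mathbb P(s(i)\ne0)=\rho\in(0,1)$. Let $p\equiv\alpha$, and put
\[
\psi(\rho)=\min_{\lambda>0}\Big\{\rho(1+\lambda^2)+(1-\rho)\,\E(|g(0)|-\lambda)_+^2\Big\}.
\]
For the optimal $\lambda$, let $u=s+\Pi\operatorname{clip}(g/\lambda)$ and $h=g-\lambda u$. Both fields are i.i.d.\ over the sites. Optimality of $\lambda$ gives $\E hu=0$, and hence $\E hg=\E h^2=\psi(\rho)$.

The field $D^Tu$ is $(1-\psi(\rho))$-coherent and has positive spectrum almost everywhere. So $\Gamma(\alpha)>0$ for $\alpha>\psi(\rho)$.

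Now let $\alpha<\psi(\rho)$. For small $t>0$, the field $h-ts$ is $\alpha$-coherent, and
\[
\E\big[s(h-ts)+\Pi|h-ts|\big]=\E hu-t\rho<0 .
\]
After a small interval of frequencies around zero is removed, this field is the gradient of an $\alpha$-coherent field $z$ with $J(z)<0$. So $\Gamma(\alpha)<0$. The transition thus occurs exactly at $\psi(\rho)$, which is the Donoho--Tanner curve for $\ell_1$ minimization \cite{DT,ALMT}.

\section{Conclusion}\label{sec:conc}
For stationary images with a finite range of dependence, the sign of $\Gamma(p)$ decides whether TV minimization recovers the image exactly from random Fourier samples of density $p$. This gives Fourier guarantees for gradient sparsity proportional to the number of pixels, together with a converse. It also gives a rule for adapting the density to the image model, and the rule does at least as well as Gaussian sampling.

Several questions remain. We have not decided the case $\Gamma(p)=0$, and we do not know whether it can persist on an open set of densities. Our results concern real images, anisotropic TV and noiseless data. The proof of exact recovery uses independent sampling of the frequencies, so radial, spiral and deterministic patterns need further ideas.

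\end{document}
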